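# Optimal auctions with many items

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sale of $m$ items to $n$ additive buyers. The values are independent, with densities on $[0,1]$ that are Lipschitz and bounded away from zero. For fixed $n$ and $m\to\infty$ we determine the optimal revenue up to an error $o(\sqrt{m/\ln m})$, which is of smaller order than the welfare that an optimal auction sacrifices. First, under dominant strategies, a deterministic second-price auction with entry fees is optimal to this precision among all randomized auctions. Second, under Bayesian incentive constraints, the same precision is reached by shading all bids of a buyer according to a single score; for $n\ge2$ this earns $\Theta(\sqrt{m\ln m})$ more. Third, for uniform values we obtain closed formulae for every number of buyers.

## 1. Introduction

How should a seller allocate and price several items in order to maximize her expected revenue? For one item and independent buyers the answer is Myerson's auction [17]. In that case it does not matter whether truthful bidding must be a dominant strategy or only a Bayesian equilibrium [16, 17].

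For several items no comparable answer is known. Even a single buyer may have to be offered a continuum of lotteries [7]. For one buyer with uniform values, Giannakopoulos and Koutsoupias [11] constructed the deterministic Straight-Jacket Auction and proved it optimal for at most six items. They conjectured that it is always optimal, and that with more than one buyer the optimal auction is randomized. Joswig, Klimm and Spitz [13] described the regions of that auction by generalized permutahedra and computed its prices for up to twelve items.

With several buyers, exact solutions are rare. They are known for two-point distributions [21, 15]. Okada and Mikami [18] solved the dominant-strategy problem for two buyers and two items with uniform values on $[c,c+1]$, provided that $c$ is large or both items must be sold. Otherwise the uniform case has been approached through duality and numerical computation [14, 12]. For general independent values, Yao [20] proved that second-price auctions with entry fees earn a constant fraction of the optimum; see also [5].

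We consider the regime of many items. Its leading term is classical: by the law of large numbers the seller can collect almost the whole welfare. This is due to Armstrong [2] and to Bakos and Brynjolfsson [3]; see Cai and Huang [6] for several buyers. However, the leading term does not involve the incentive constraints, and very different auctions attain it. The closest finer result we know is by Frick, Iijima and Ishii [10]. They treat one buyer, a fixed set of goods and a seller whose uncertainty vanishes, and they show that pure bundling attains the leading term of the optimal shortfall.

Our main result, Theorem 5, covers any fixed number of buyers and both notions of truthfulness. Neither the buyers nor the items need to be identically distributed. It states that the optimal revenue is
$$
W-\sum_{i=1}^n\sigma_i\sqrt{\ln\frac{e^2\gamma_i^2}{2\pi\sigma_i^2}}+o\Big(\sqrt{m/\ln m}\Big).
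$$
Here $W$ is the optimal expected welfare, while $\sigma_i\asymp\sqrt m$ and $\gamma_i\asymp m$ are explicit and depend on the notion of truthfulness. The formula determines three terms, of orders $m$, $\sqrt{m\ln m}$ and $\sqrt{m/\ln m}$. The last one is the scale on which the seller trades welfare against information rents. Consequently we also obtain the rents and the welfare loss of every optimal auction (Corollary 14). The result is asymptotic: we do not identify an exactly optimal auction for any finite $m$.

The auctions attaining the formula are constructed in Propositions 6 and 7. The main difficulty is to show that no other auction does better. A seller might hope to exploit the $m$ dimensions, for instance by withholding from a weak buyer only the items she values least. Proposition 11 rules this out. Among the types that matter, every truthful auction of high revenue reduces the winning probabilities of a buyer, on average, by one common factor. Under dominant strategies the withheld items do not even benefit the other buyers. This leaves a one-dimensional problem, which we solve exactly.

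Section 2 collects the probabilistic facts. Section 3 contains the theorem and the two auctions, and Section 4 proves their optimality. Section 5 treats uniform values.

## 2. The Surplus of a Buyer

Fix $n\ge1$ and $\Lambda\ge1$. Buyer $i\in[n]$ has value $x_{ij}\in[0,1]$ for item $j\in[m]$. All values are independent. The distribution function $F_{ij}$ of $x_{ij}$ has a $\Lambda$-Lipschitz density $f_{ij}$ with $1/\Lambda\le f_{ij}\le\Lambda$. We write $x_i$ for the values of buyer $i$ and $x_{-i}$ for all the others.

Throughout, $m$ is large and $\zeta:=\sqrt{\ln m}$. The positive constants $c,C$ may change from line to line. They, and all asymptotic notation, depend only on $n$ and $\Lambda$.

Let $\beta_{ij}=\max_{k\ne i}x_{kj}$, with distribution function $G_{ij}=\prod_{k\ne i}F_{kj}$. For $n=1$ these are $0$ and $1$. Put
$$
W=\sum_j\mathbb E\max_i x_{ij},\qquad S_i=\sum_j(x_{ij}-\beta_{ij})^+,\qquad \kappa_i=\sum_j\mathbb E\big[x_{ij}G_{ij}(x_{ij})\big].
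$$
Thus $S_i$ is the surplus of buyer $i$ in separate second-price auctions, and $\kappa_i$ is the expected value of the items she wins.

We treat two cases in parallel, called D (dominant strategies) and B (Bayesian). They use different centerings of the surplus:
$$
Z_i^{\mathrm D}=S_i-\mathbb E[S_i\mid x_{-i}],\qquad Z_i^{\mathrm B}=\mathbb E[S_i\mid x_i]-\mathbb ES_i=\mathbb E[Z_i^{\mathrm D}\mid x_i].
$$
Let $\sigma_i^{\mathrm D}$ and $\sigma_i^{\mathrm B}$ be their standard deviations. In both cases $Z_i=\sum_jg_j$, where $g_j$ depends only on the values for item $j$. The $g_j$ are independent, centered and atomless. They are Lipschitz, and they and their partial derivatives are bounded by one.

For $n\ge2$ and $t\in[0,1]$ define the *shaded bid*
$$
\xi_{ij}(x,t)=G_{ij}^{-1}\big(t\,G_{ij}(x)\big).
$$
It wins with $t$ times the probability of the bid $x$. We put
$$
K_i^{\mathrm D}(t)=\kappa_i,\qquad K_i^{\mathrm B}(t)=\sum_j\mathbb E\Big[G_{ij}(x_{ij})\big(x_{ij}-\xi_{ij}(x_{ij},t)\big)\Big].
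$$
These are the marginal welfare costs of scaling the winning probabilities of buyer $i$ by $t$. In the first the items she loses stay unsold, and in the second they go to her competitors. In both cases let
$$
\gamma_i=\exp\int_0^1\ln K_i(t)\,dt .
$$
For $n=1$ the two notions of truthfulness coincide, and we set $K_1^{\mathrm B}=K_1^{\mathrm D}$. In all proofs, case B assumes $n\ge2$. We omit the case and the index $i$ when they are clear.

**Lemma 1.** *Let $n\ge2$.*

*(a) We have $x-\xi_{ij}(x,t)\asymp(1-t)x$ and $|1-\partial_x\xi_{ij}(x,t)|\le C(1-t)$.*

*(b) The function $K^{\mathrm B}$ decreases continuously and strictly from $\kappa$ to $0$, and $K^{\mathrm B}(t)\asymp(1-t)m$.*

*(c) With $\xi=\xi_{ij}(x,t)$, the function*
$$
\Delta_{ij}(x,t):=\int_\xi^x(x-\beta)\,dG_{ij}(\beta)=\int_\xi^x\big(G_{ij}(\beta)-tG_{ij}(x)\big)\,d\beta
$$
*is $1$-Lipschitz in $t$, and $\sum_j\mathbb E\,\Delta_{ij}(x_{ij},t)=\int_t^1K^{\mathrm B}$.*

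*Proof.* The functions $\psi_k(x)=F_{kj}(x)/x=\int_0^1f_{kj}(sx)\,ds$ are Lipschitz and lie in $[1/\Lambda,\Lambda]$. For $\Gamma=G_{ij}^{1/(n-1)}$ we have
$$
\Gamma'=\frac1{n-1}\Big(\prod_{k\ne i}\psi_k\Big)^{1/(n-1)}\sum_{k\ne i}\frac{f_{kj}}{\psi_k}.
$$
So $\Gamma'$ is $C$-Lipschitz and lies in $[c,C]$. With $\tau=t^{1/(n-1)}$ we have $\Gamma(\xi)=\tau\Gamma(x)$ and $\partial_x\xi=\tau\Gamma'(x)/\Gamma'(\xi)$. Since $1-\tau\asymp1-t$, this gives (a), and (b) follows. For (c), the substitution $G_{ij}(\beta)=t'G_{ij}(x)$ yields $\Delta_{ij}(x,t)=\int_t^1G_{ij}(x)(x-\xi_{ij}(x,t'))\,dt'$. ∎

**Lemma 2.** *In both cases $\sigma_i^2\asymp\kappa_i\asymp\gamma_i\asymp m$, and for $k\ne i$ the correlation of $Z_i$ and $Z_k$ is at most $1-c$. Moreover, for all $i$ and $k$,*
$$
\operatorname{Var}\mathbb E[Z_i^{\mathrm D}\mid x_{-k}]\le(1-c)(\sigma_i^{\mathrm D})^2. \tag{1}
$$

*Proof.* In case B, the function $g_j$ has derivative $G_{ij}\ge c$ on $[1/2,1]$. Hence $cm\le(\sigma_i^{\mathrm B})^2\le(\sigma_i^{\mathrm D})^2\le m$ and $\kappa_i\asymp m$. Lemma 1(b) gives $\gamma_i\asymp m$.

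In case B the variables $Z_i$ and $Z_k$ are independent. In case D, $Z_k^{\mathrm D}$ is orthogonal to all functions of $x_{-k}$, in particular to $Z_i^{\mathrm B}$. So the correlation is at most $(1-(\sigma_i^{\mathrm B}/\sigma_i^{\mathrm D})^2)^{1/2}\le1-c$.

For $k=i$ the left side of (1) vanishes. Let $k\ne i$. With probability at least $c$, all values for item $j$ other than $x_{kj}$ are below $1/3$. Then $\partial g_j/\partial x_{kj}=1-F_{ij}(x_{kj})\ge c$ for $x_{kj}\in[1/3,2/3]$. Thus $\mathbb E\operatorname{Var}(g_j\mid x_{-k})\ge c$, and summing over $j$ proves (1). ∎

We use three standard tail estimates. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. An event is *rare* if its probability is $O(m^{-10})$.

- **Hoeffding** [4]. A sum of $m$ independent terms bounded by $B$ deviates from its mean by more than $aB\sqrt m$ with probability at most $2e^{-a^2/2}$. So outside a rare event the deviation is $O(B\zeta\sqrt m)$, even simultaneously for $m+1$ such sums.
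- **Bernstein** [4]. Suppose the terms are centered and $O(1)$, and the total variance is at most $v\asymp m$. For fixed $a>0$, the sum is below $-a\zeta\sqrt v$ with probability at most $m^{-a^2/2+o(1)}$.
- **Cramér–Feller** [9]. If the variance equals $v$, then the sum is at most $-a\sqrt v$ with probability $\Phi(-a)\big(1+O((1+a^3)/\sqrt v)\big)$, uniformly for $0\le a\le v^{1/6}$.

Whenever we discard a rare event below, the integrand is $O(m^4)$, so the expectation changes by $o(1)$.

The following coordinates magnify the relevant part of the lower tail of $Z=Z_i$. Define $z>0$ by $\varphi(z)=\sigma/\kappa$, and put
$$
\theta=\frac z\sigma,\qquad y=\theta Z+z^2,\qquad Y=30\ln\zeta,\qquad \Omega_i=\{|y|\le Y+1\}.
$$
Then $z^2=\ln m+O(1)$ and $1/\theta\asymp\sqrt{m/\ln m}$. The level $y=0$ lies $z$ standard deviations below the mean. We call $\Omega_i$ the *window* of buyer $i$.

**Lemma 3.** *Let $Z'$ be a sum of $m$ independent centered terms bounded by one, with variance $\sigma^2+O(\zeta\sqrt m)$. Uniformly for $|s|\le Y+2$,*
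$$
\Pr[\theta Z'+z^2\le s]=\Phi(s/z-z)\big(1+O(m^{-1/3})\big)=(1+o(1))\frac{e^s}{\kappa\theta}.
$$

*Proof.* Apply the Cramér–Feller estimate. The perturbation of the variance changes the argument of $\Phi$ by $O(\zeta^2/\sqrt m)$, and hence its value by a factor $1+O(\zeta^3/\sqrt m)$. The second equality follows from $\Phi(-a)\sim\varphi(a)/a$ and $\varphi(z)/z=1/(\kappa\theta)$. ∎

Call a pair $(i,k)$ *relevant* if $k=i$, or if we are in case D.

**Lemma 4.** *(a) For $k\ne i$ we have $\Pr[\Omega_i\cap\Omega_k]\le m^{-1/2-c}$.*

*(b) For every relevant pair $(i,k)$ there are events $E_1,E_2$ such that $\Omega_i\subseteq E_1\cup E_2$, $\Pr[E_1]\le m^{-1/2-c}$, and $\Pr[E_2\mid x_{-k}]\le m^{-c}$ for all $x_{-k}$.*

*Proof.* (a) By Lemma 2, the sum $Z_i/\sigma_i+Z_k/\sigma_k$ has variance at most $4-c$. On $\Omega_i\cap\Omega_k$ it is at most $-(2-o(1))\zeta$. Apply Bernstein's inequality to $\sqrt m$ times this sum.

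(b) Let $Z''=\mathbb E[Z_i\mid x_{-k}]$, which vanishes for $k=i$, and let $c_0$ be the constant in (1). Take
$$
E_1=\{Z''\le-(1-c_0/4)z\sigma\},\qquad E_2=\{Z_i-Z''\le-c_0z\sigma/8\}.
$$
These events cover $\Omega_i$, where $Z_i=-(1+o(1))z\sigma$. Since $(1-c_0/4)^2>1-c_0$, Bernstein's inequality bounds $\Pr[E_1]$. Hoeffding's inequality, conditionally on $x_{-k}$, bounds the probability of $E_2$. ∎

## 3. Asymptotically Optimal Auctions

An *auction* maps the reported values measurably to probabilities $a_{ij}(x)\ge0$ with $\sum_ia_{ij}(x)\le1$, and to integrable payments $r_i(x)$. Buyer $i$ has utility $u_i=\sum_ja_{ij}x_{ij}-r_i$.

In case D, an auction is *truthful* if, for all reports of the others, a true report maximizes the utility of each buyer and makes it nonnegative. In case B this is required only in expectation over $x_{-i}$, and then $u_i(x_i)$ denotes that expected utility. Let $\mathrm{OPT}^{\mathrm D}$ and $\mathrm{OPT}^{\mathrm B}$ be the suprema of the expected revenue over truthful auctions.

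By Rochet's characterization [19], an auction is truthful if and only if each $u_i$ is nonnegative and convex in $x_i$, with subgradient $a_i$ in case D and $\mathbb E[a_i\mid x_i]$ in case B. The expected revenue is
$$
W-\sum_i\mathbb Eu_i-\mathbb EL,\qquad\text{where}\quad L=\sum_j\Big(\max_ix_{ij}-\sum_ia_{ij}x_{ij}\Big)\in[0,m] \tag{2}
$$
is the *welfare loss*. We can now state the main result.

**Theorem 5.** *For $\star\in\{\mathrm D,\mathrm B\}$ we have*
$$
\mathrm{OPT}^\star=W-\sum_{i=1}^n\sigma_i^\star\sqrt{\ln\frac{(e\gamma_i^\star)^2}{2\pi(\sigma_i^\star)^2}}+o\Big(\sqrt{m/\ln m}\Big).
$$
*Up to the same error, $\mathrm{OPT}^{\mathrm D}$ is attained by the deterministic entry fee auction and, for $n\ge2$, $\mathrm{OPT}^{\mathrm B}$ is attained by the handicap auction, both defined below.*

The logarithm equals $z_i^2+2+2\ln(\gamma_i/\kappa_i)$. Expanding the square root, the $i$-th summand is $\ell_i+O(\sqrt m/\zeta^3)$, where
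$$
\ell_i:=\frac{z_i^2+1+\ln(\gamma_i/\kappa_i)}{\theta_i}. \tag{3}
$$

### Entry fees

In the *entry fee auction*, buyer $i$ may buy any nonempty bundle $I$ at the price
$$
e_i+\sum_{j\in I}\beta_{ij},\qquad\text{where}\quad e_i=\big(\mathbb E[S_i\mid x_{-i}]-z_i\sigma_i\big)^+,
$$
with the parameters of case D. She receives $\{j: x_{ij}>\beta_{ij}\}$ if $S_i\ge e_i$, and nothing otherwise. This is the format of Yao [20], with a particular choice of fees. The price schedule is submodular and does not depend on $x_i$. The auction is feasible, deterministic and truthful in dominant strategies.

**Proposition 6.** *The entry fee auction earns at least $W-\sum_i\ell_i^{\mathrm D}-o(\sqrt m/\zeta)$.*

*Proof.* We have $u_i\le(Z+z\sigma)^+$, and buyer $i$ declines only if $y\le0$. By Lemma 3 this event has probability $(1+o(1))/(\kappa\theta)$. Outside a rare event, $|Z|=O(\zeta\sqrt m)$. Hence
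$$
\mathbb Eu_i\le z\sigma+\mathbb E(-Z-z\sigma)^+=z^2/\theta+O(1).
$$
Outside a rare event, the items on which buyer $i$ has the highest value are worth $\kappa+O(\zeta\sqrt m)$ to her. So her refusals contribute at most $(1+o(1))/\theta$ to $\mathbb EL$. Now use (2) and $\gamma_i^{\mathrm D}=\kappa_i$. ∎

### Handicaps

Let $n\ge2$, and use the parameters of case B. Instead of excluding a buyer with a low surplus, we shade all her bids. We borrow the name from the single-item handicap auction of Eső and Szentes [8]. Some small corrections are needed to make the auction exactly truthful.

For each buyer $i$ put
$$
\bar p_i=\frac{\sigma_i}{\kappa_i}\asymp m^{-1/2},\qquad p_i(t)=\min\Big\{\bar p_i,\frac1{\theta_iK_i(t)}\Big\},\qquad T_i(p)=\big|\{t\in[0,1]:p_i(t)\le p\}\big|,
$$
where $|\cdot|$ is Lebesgue measure. The function $T_i$ is nondecreasing. It vanishes for $p\le p_i(0)=1/(\kappa_i\theta_i)$, and it equals one exactly for $p\ge\bar p_i$.

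Let $\hat F_{ij}$ be the distribution function of $\xi_{ij}(x_{ij},T_i(\nu))$, where $\nu$ is uniform on $[0,1]$ and independent of $x_{ij}$. It is continuous on $[0,1]$, and $F_{ij}\le\hat F_{ij}\le F_{ij}+\bar p_i$. Put $\hat G_{ij}=\prod_{k\ne i}\hat F_{kj}$ and
$$
q_{ij}(x)=\big(\hat G_{ij}(x)-m^{-2/3}\big)^+\,\mathbf 1\{x\ge m^{-1/4}\},\qquad \hat S_i=\sum_j\int_0^{x_{ij}}q_{ij}.
$$
Let $\Psi_i$ be the distribution function of the *score* $\hat S_i$, and call $\nu_i=\Psi_i(\hat S_i)$ the *rank* of buyer $i$. Finally, let $\tilde T_i(p)=(1-m^{-1/5})T_i(p)$ for $p<\bar p_i$, and $\tilde T_i(p)=1$ otherwise.

The *handicap auction* proceeds as follows.

1. Each report $x_{ij}$ is replaced by the bid $b_{ij}=\xi_{ij}(x_{ij},T_i(\nu_i))$. A strictly highest bid wins the item provisionally. Let $w_{ij}(x_i)$ be the probability, given $x_i$, that buyer $i$ wins item $j$ provisionally.
2. A provisional winner receives the item with probability $\tilde T_i(\nu_i)q_{ij}(x_{ij})/w_{ij}(x_i)$, where $0/0=0$.
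3. The payments are chosen such that $u_i(x_i)=\int_0^{\hat S_i}\tilde T_i(\Psi_i(s))\,ds$.

**Proposition 7.** *The handicap auction is well defined and truthful in case B. It earns at least $W-\sum_i\ell_i^{\mathrm B}-o(\sqrt m/\zeta)$.*

*Proof.* *The score.* The law of $\hat S_i$ is supported on an interval. Its only atom is at zero and has exponentially small mass. So $\Pr[\nu_i\le p]=\Pr[\nu_i<p]=p$ for $p\ge p_i(0)$.

Each summand of $\hat S_i$ differs from $\int_0^{x_{ij}}G_{ij}$ by $O(m^{-1/2})$. Hence $\operatorname{Var}\hat S_i=\sigma^2+O(\sqrt m)$, and Lemma 3 applies to $\hat S_i-\mathbb E\hat S_i$. Uniformly for $p\in[p_i(0),\bar p_i]$, the quantile $s(p)=\Psi_i^{-1}(p)$ therefore satisfies
$$
\theta\big(\mathbb E\hat S_i-s(p)\big)=z^2-\ln(\kappa\theta p)+o(1). \tag{4}
$$
One value changes the score by at most one. So $\Pr[\nu_i\le p\mid x_{ij}]$ and $\Pr[\nu_i<p\mid x_{ij}]$ lie between $\Psi_i(s(p)-1)$ and $\Psi_i(s(p)+1)$. By Lemma 3, both equal $p+O(m^{-5/6})$.

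*Feasibility.* Given $x_{ij}$ and $b\ge0$, the event $b_{ij}\le b$ is either certain or of one of the two forms just considered. Thus $b_{ij}$ has distribution function $\hat F_{ij}+O(m^{-5/6})$. The bids of different buyers are independent, whence
$$
w_{ij}=\hat G_{ij}(b_{ij})+O(m^{-5/6})\quad\text{if }b_{ij}>0 .
$$
Bids never exceed values, and they differ from them with probability $O(m^{-1/2})$. So we always have
$$
0\le w_{ij}-T_i(\nu_i)G_{ij}(x_{ij})\le Cm^{-1/2}.
$$
Consider the difference $w_{ij}-\tilde T_i(\nu_i)q_{ij}(x_{ij})$.

- If $x_{ij}<m^{-1/4}$, it lies in $[0,Cm^{-1/4}]$.
- If $x_{ij}\ge m^{-1/4}$ and $\nu_i\ge\bar p_i$, it lies in $[0,Cm^{-2/3}]$.
- If $x_{ij}\ge m^{-1/4}$ and $\nu_i<\bar p_i$, it lies in $[0,Cm^{-1/5}]$. Here we use $G_{ij}-m^{-2/3}\le q_{ij}\le(1+Cm^{-1/4})G_{ij}$ on $[m^{-1/4},1]$.

Hence step 2 is well defined. The expected value it discards is $O(m^{-3/4}+m^{-2/3}+m^{-7/10})$ per item, which is $O(m^{1/3})$ in total.

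*Truthfulness.* The utility $u_i\ge0$ is a convex nondecreasing function of the convex function $\hat S_i$. The vector $(\tilde T_i(\nu_i)q_{ij}(x_{ij}))_j$ is a subgradient, and by step 2 it is the expected allocation.

*Utilities.* Since $\tilde T_i\le T_i$, we have $u_i\le\int_0^1\big(\hat S_i-s(p_i(t))\big)^+dt$. For $p\in[p_i(0),\bar p_i]$, Hoeffding's inequality gives $\mathbb E(s(p)-\hat S_i)^+=O(\bar p_i\zeta\sqrt m)=O(\zeta)$. By (4) and Lemma 1(b),
$$
\theta\,\mathbb Eu_i\le z^2-\int_0^1\min\Big\{\ln z,\ \ln\frac\kappa{K(t)}\Big\}dt+o(1)=z^2+\ln\frac\gamma\kappa+o(1).
$$

*Welfare loss in step 1.* If no buyer is shaded, step 1 is almost surely efficient. Two or more buyers are shaded with probability $O(1/m)$, which costs $O(1)$. If only buyer $i$ is shaded, the loss is almost surely $\sum_j(x_{ij}-\beta_{ij})\mathbf 1\{b_{ij}\le\beta_{ij}<x_{ij}\}$. This expression is nonnegative, and its expectation given $x_i$ is $\sum_j\Delta_{ij}(x_{ij},T_i(\nu_i))$.

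Apply Hoeffding's inequality at $t=0,1/m,\dots,1$, and use Lemma 1(c). Outside a rare event we get $\sum_j\Delta_{ij}(x_{ij},t)=\int_t^1K+O(\zeta\sqrt m)$ for all $t$. Since $\Pr[T_i(\nu_i)<t]=p_i(t)$ for $t>0$, the expected loss due to buyer $i$ is at most
$$
\int_0^1K(t)\,p_i(t)\,dt+O(\bar p_i\zeta\sqrt m)\le\frac1\theta+O(\zeta).
$$
The claim follows from (2). ∎

## 4. Slice Formulae

We now prove the upper bound in Theorem 5. Fix a truthful auction in either case. We may assume that its revenue is at least $W-C\zeta\sqrt m$. By raising payments we may also assume that $u_i$ vanishes at $x_i=0$. Then $0\le u_i\le m$, and (2) gives
$$
\mathbb Eu_i=O(\zeta\sqrt m),\qquad \mathbb EL=O(\zeta\sqrt m). \tag{5}
$$
Put $\bar u_i=\mathbb E[u_i\mid x_{-i}]$, which is a constant in case B. Define the *residual*
$$
R_i=Z_i-u_i+\bar u_i .
$$
It is Lipschitz in $x_i$, and $\mathbb E[R_i\mid x_{-i}]=0$. Write $\partial_{ij}=\partial/\partial x_{ij}$. Almost everywhere,
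$$
\partial_{ij}R_i=\begin{cases}\mathbf 1\{x_{ij}>\beta_{ij}\}-a_{ij}&\text{in case D},\\ G_{ij}(x_{ij})-\mathbb E[a_{ij}\mid x_i]&\text{in case B}.\end{cases} \tag{6}
$$
We will not need any regularity of $R_i$ in $x_{-i}$.

### Rigidity

First we show that the residuals are small. Part (a) of the next lemma adapts the standard passage from a variance inequality to tail bounds by doubling quantiles; see [4, Chapter 3].

**Lemma 8.** *Let $R$ be a centered Lipschitz function of $x_k$ with $|\partial_{kj}R|\le1$ for all $j$. Put $\alpha=1/m+\Pr\big[\|\nabla R\|^2>m/\zeta^8\big]$.*

*(a) We have $\Pr\big[|R|>C\sqrt m/\zeta^2\big]\le4\zeta^8\alpha$.*

*(b) For each fixed $c_1>0$ there is $c_2>0$ such that $\alpha\le m^{-c_1}$ implies $\Pr\big[|R|>\sqrt{m/\zeta}\big]\le\alpha e^{-c_2\sqrt\zeta}$.*

*(c) Outside a rare event, $|R|\le C\zeta\sqrt m$.*

*Proof.* The vector $x_k$ is the image of a standard Gaussian vector under the $\Lambda$-Lipschitz map with coordinates $F_{kj}^{-1}\circ\Phi$. So we can use the Gaussian concentration, Poincaré and isoperimetric inequalities [4]. The first gives (c). The second gives $\operatorname{Var}R'\le\Lambda^2\,\mathbb E\|\nabla R'\|^2$ for every Lipschitz function $R'$. The third gives, for $v,t\ge0$,
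$$
\Pr[R>a]\le\Phi(-v)\ \Longrightarrow\ \Pr[R>a+t\Lambda\sqrt m]\le\Phi(-v-t)\le e^{-vt}\Phi(-v). \tag{7}
$$

(a) Put $\varepsilon_0=\zeta^8\alpha$. We may assume $\varepsilon_0\le1/4$. If $\varepsilon\ge\varepsilon_0$ and $\Pr[E]\le\varepsilon$, then
$$
\mathbb E\big[\|\nabla R\|^2\mathbf 1_E\big]\le\varepsilon m/\zeta^8+\alpha m\le2\varepsilon m/\zeta^8. \tag{8}
$$
Let $h(\varepsilon)$ be the lower $\varepsilon$-quantile of $R$. Taking $\varepsilon=1$ in (8) bounds the variance of $R$. By Chebyshev's inequality, $h(1/4)\ge-C\sqrt m/\zeta^4$.

For $\varepsilon\in[\varepsilon_0,1/4]$, truncate $R$ to the interval $[h(\varepsilon),h(2\varepsilon)]$. The truncation takes the two end values with probabilities at least $\varepsilon$ and $1/2$. So its variance is at least $\frac\varepsilon2(h(2\varepsilon)-h(\varepsilon))^2$. Its gradient vanishes almost everywhere outside $\{R<h(2\varepsilon)\}$, an event of probability at most $2\varepsilon$. The Poincaré inequality and (8) yield $h(2\varepsilon)-h(\varepsilon)\le C\sqrt m/\zeta^4$.

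At most $\log_2m=O(\zeta^2)$ doublings lead from $\varepsilon_0$ beyond $1/4$. Hence $\Pr[R<-C\sqrt m/\zeta^2]\le\varepsilon_0$. The same holds for $-R$.

(b) Apply (7) to $R$ and $-R$, with $a=C\sqrt m/\zeta^2$, $\Phi(-v)=\varepsilon_0$ and $t=1/(2\Lambda\sqrt\zeta)$. Since $\varepsilon_0\le m^{-c_1/2}$, the ratio $v/\zeta$ is bounded below by a positive constant. ∎

**Proposition 9.** *We have $\Pr\big[|R_i|>C\sqrt m/\zeta^2\big]=O(\zeta^{25}/\sqrt m)$. For every relevant pair $(i,k)$,*
$$
\Pr\Big[\Omega_i\cap\big\{|R_k|>\sqrt{m/\zeta}\big\}\Big]\le m^{-1/2}e^{-c\sqrt\zeta}.
$$

*Proof.* Let $\eta=c/\zeta^8$. Call an item *close* if its two largest values differ by less than $\eta$, where the second value is zero for $n=1$. For small $c$ the number $J$ of close items has mean at most $m/(4\zeta^8)$. By Hoeffding's inequality, $\mathbb E(J-m/(2\zeta^8))^+=O(1)$.

Suppose that item $j$ is not close and buyer $k^*$ values it most. Then it contributes at least $\eta(1-a_{k^*j})$ to $L$, and $|\mathbf 1\{x_{kj}>\beta_{kj}\}-a_{kj}|\le1-a_{k^*j}$ for all $k$. By (6), in case D we obtain $\|\nabla_{x_k}R_k\|^2\le L/\eta+J$. In case B the same holds with the right side replaced by its expectation given $x_k$. Jensen's inequality, Markov's inequality and (5) give
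$$
\Pr\big[\|\nabla_{x_k}R_k\|^2>m/\zeta^8\big]\le\frac{2\zeta^8}m\Big(\frac{\mathbb EL}\eta+O(1)\Big)=O(\zeta^{17}/\sqrt m).
$$
Apply Lemma 8 to $R_k$ for each fixed $x_{-k}$. The numbers $\alpha=\alpha(x_{-k})$ have mean $O(\zeta^{17}/\sqrt m)$, so part (a) proves the first claim.

For the second claim take $E_1$, $E_2$ and $c$ from Lemma 4(b). For a suitable $c'>0$ and every $x_{-k}$,
$$
\Pr\Big[E_2\cap\big\{|R_k|>\sqrt{m/\zeta}\big\}\ \Big|\ x_{-k}\Big]\le\alpha e^{-c'\sqrt\zeta}.
$$
Indeed, if $\alpha\le m^{-c/2}$, this is Lemma 8(b). Otherwise the left side is at most $m^{-c}\le\alpha m^{-c/2}$. Take expectations and add $\Pr[E_1]$. ∎

### The profile of an auction

Fix a buyer $i$. We cut her window into thin slices using the probability density $\omega(v)=\zeta(1-\zeta|v|)^+$. For $|s|\le Y$ define the *slice average*
$$
\langle X\rangle_s=\kappa\theta\,\mathbb E\big[X\,\omega(y-s)e^{-y}\big].
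$$
For every event $E$ we have
$$
\langle\mathbf 1_E\rangle_s\le C\zeta^2\sqrt m\,e^{-s}\Pr[E\cap\Omega_i]. \tag{9}
$$
The derivative of $v\mapsto\Phi(v/z-z)$ is $e^{v-v^2/(2z^2)}/(\kappa\theta)$. So Lemma 3 and an integration by parts in $v$ give
$$
\langle1\rangle_s=\int\omega(v-s)e^{-v^2/(2z^2)}dv+O(m^{-1/4})=1+O(Y^2/\zeta^2). \tag{10}
$$
If $X$ is a sum of $m$ independent terms bounded by $B$, then (10) and Hoeffding's inequality yield
$$
\langle X\rangle_s=\mathbb EX+O(Bm/\zeta). \tag{11}
$$

The *profile* of the auction for buyer $i$ is the function $\rho(s)=\theta\langle R_i\rangle_s$. It is continuously differentiable because $y$ is atomless.

**Lemma 10.** *We have $\rho(Y)=o(1)$ and $\rho(-Y)\le\langle1\rangle_{-Y}\,(\theta\,\mathbb Eu_i-z^2-Y)+o(1)$.*

*Proof.* Let $E$ be the event $|R_i|>C\sqrt m/\zeta^2$. By (9) and Proposition 9, $\langle\mathbf 1_E\rangle_Y=O(\zeta^{-3})$. Outside $E$ we have $\theta|R_i|=O(1/\zeta)$, and outside a rare event we have $\theta|R_i|=O(\zeta^2)$. Thus $\rho(Y)=O(1/\zeta)$.

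Since $u_i\ge0$, we have $\theta R_i\le y-z^2+\theta\bar u_i$. Given $x_{-i}$, the variable $Z_i$ is a sum of independent centered terms. By Hoeffding's inequality, its conditional variance is $\sigma^2+O(\zeta\sqrt m)$ outside a rare set of $x_{-i}$. So the first equality in (10) also holds conditionally on such $x_{-i}$. Together with (5) this gives $\theta\langle\bar u_i\rangle_s=\langle1\rangle_s\,\theta\,\mathbb Eu_i+o(1)$. Now take $s=-Y$. ∎

The next statement is the core of the proof. On a slice, the gradient of the residual acts on all test functions like a single multiple of the efficient winning probabilities. Put $\delta=\zeta^{-1/8}$.

**Proposition 11.** *We have $-C\le\rho'(s)\le1+O(\delta)$ for $|s|\le Y$. If $U_1,\dots,U_m$ are $C$-Lipschitz functions on $[0,1]$ with $U_j(0)=0$, then*
$$
\Big\langle\sum_jU_j(x_{ij})\,\partial_{ij}R_i\Big\rangle_s=\rho'(s)\sum_j\mathbb E\big[U_j(x_{ij})G_{ij}(x_{ij})\big]+O(\delta m). \tag{12}
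$$
*In case D we also have, for every $k\ne i$,*
$$
\Big\langle\sum_jU_j(x_{kj})\,\partial_{kj}R_k\Big\rangle_s=O(\delta m). \tag{13}
$$

*Proof.* Let $(i,k)$ be relevant. Put $\chi(x)=\min\{1,(1-x)/\delta\}$ and $V_j=\chi U_j$, evaluated at $x_{kj}$. Then $V_j$ vanishes at $0$ and $1$, and $|V_j'|\le C/\delta$. Integration by parts in the variables $x_{kj}$ produces no boundary terms. With $Z_i=\sum_jg_j$ as before, it gives
$$
\Big\langle\sum_jV_j\,\partial_{kj}R_k\Big\rangle_s=-\kappa\theta^2\,\mathbb E\big[R_k\,M\,\omega'(y-s)e^{-y}\big]-\langle R_kN\rangle_s, \tag{14}
$$
where
$$
M=\sum_jV_j\,\partial_{kj}g_j,\qquad N=\sum_j\Big(\frac{(f_{kj}V_j)'}{f_{kj}}-\theta V_j\,\partial_{kj}g_j\Big).
$$

*The first term.* Outside a rare event, both $R_k$ and $M-\mathbb EM$ are $O(\zeta\sqrt m)$. Also $|\omega'|\le\zeta^2$, and Lemma 3 gives $\kappa\theta\,\mathbb E[e^{-y}\mathbf 1\{|y-s|\le1\}]=O(1)$. So replacing $M$ by $\mathbb EM$ costs $O(\zeta^5\sqrt m)$.

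For $k=i$ the first term then becomes $\rho'(s)\,\mathbb EM$, and $\mathbb EM=\sum_j\mathbb E[V_jG_{ij}]$. For $k\ne i$, in case D, we have
$$
\partial_{kj}g_j=\mathbf 1\{x_{kj}=\beta_{ij}\}\big(1-F_{ij}(\beta_{ij})-\mathbf 1\{x_{ij}>\beta_{ij}\}\big).
$$
This has mean zero given $x_{-i}$, so $\mathbb EM=0$.

*The second term.* Let $Q$ be the probability measure with density proportional to $e^{-y}$ with respect to the law of $x$. Under $Q$ the items remain independent. Each summand of $N$ is $O(1/\delta)$ and has $Q$-mean zero, because $\int_0^1\partial_{kj}\big(f_{kj}V_je^{-\theta g_j}\big)\,dx_{kj}=0$. By Hoeffding's inequality,
$$
Q\big[|N|>\sqrt m/\delta^2\big]\le2e^{-c/\delta^2}.
$$
Moreover $\mathbb Ee^{-y}=e^{-z^2}\prod_j\mathbb Ee^{-\theta g_j}=\exp(-z^2/2+O(m\theta^3))$. Hence $\langle\mathbf 1_E\rangle_s\le C\zeta^2Q[E]$ for every event $E$.

Combine this with (9) and Proposition 9, noting that $\sqrt{m/\zeta}=\delta^4\sqrt m$. The event
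$$
E=\big\{|N|>\sqrt m/\delta^2\big\}\cup\big\{|R_k|>\delta^4\sqrt m\big\}
$$
then satisfies $\langle\mathbf 1_E\rangle_s\le\exp(-c\zeta^{1/4})$. Outside $E$ we have $|R_kN|\le\delta^2m$. Since $\mathbb EN=-\theta\,\mathbb EM=O(\zeta\sqrt m)$, outside a rare event we have $|R_kN|\le C\zeta^2m/\delta$. Thus $\langle|R_kN|\rangle_s=O(\delta^2m)$.

*Removing the cutoff.* By (11) we have $\langle\sum_j(1-\chi(x_{kj}))\rangle_s=O(\delta m)$, and $|\partial_{kj}R_k|\le1$. This proves (13). It also proves (12) with the error term $O(\delta m(1+|\rho'(s)|))$.

Finally, take $U_j(x)=x$, so that the main term in (12) is $\kappa\rho'(s)$. The left side is at least $-Cm$. As $\partial_{ij}u_i\ge0$, it is at most $\langle\sum_jx_{ij}\partial_{ij}g_j\rangle_s=\kappa+O(m/\zeta)$. This gives the bounds on $\rho'$, and with them the stated error term. ∎

We can now bound the welfare loss on a slice by the slope of the profile.

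**Lemma 12.** *For a sufficiently large constant $C_1$, the function $d(s)=(\rho'(s)-C_1\delta)^+$ takes values in $[0,1]$ and satisfies*
$$
\langle L\rangle_s\ge\int_{1-d(s)}^1K(t)\,dt\qquad\text{for }|s|\le Y.
$$

*Proof.* Proposition 11 gives $d\le1$. As $L\ge0$, we may assume $d(s)>0$.

In case D, equation (6) shows that $L=\sum_k\sum_jx_{kj}\,\partial_{kj}R_k$ almost everywhere. With $U_j(x)=x$, the formulae (12) and (13) give $\langle L\rangle_s=\kappa\rho'(s)+O(\delta m)$, as required.

In case B, fix $t<1$. For one item abbreviate $x=x_{ij}$, $\beta=\beta_{ij}$ and $\xi=\xi_{ij}(x,t)$. The item contributes at least
$$
(x-\beta)^+-a_{ij}(x-\beta)\ \ge\ (x-\beta)^+-(\xi-\beta)^+-a_{ij}(x-\xi)
$$
to $L$. By (6) and Lemma 1(c), the expectation of the right side given $x_i$ is
$$
\Delta_{ij}(x,t)+(x-\xi)\big(\partial_{ij}R_i-(1-t)G_{ij}(x)\big).
$$
We sum over $j$ and take slice averages, which is legitimate because $y$ depends only on $x_i$. By Lemma 1(a), formula (12) applies to $U_j=(x-\xi)/(1-t)$, and (11) applies to the other terms with $B=O(1-t)$. We obtain
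$$
\langle L\rangle_s\ge\int_t^1K+K(t)\big(\rho'(s)-(1-t)\big)-O\big((1-t)\delta m\big).
$$
Choose $t=1-d(s)$. The middle term becomes $C_1\delta K(t)$. By Lemma 1(b) it dominates the error if $C_1$ is large. ∎

### The one-dimensional problem

**Proposition 13.** *For every buyer $i$ and every fixed $\lambda>0$,*
$$
\mathbb Eu_i+\lambda\,\mathbb E[L\mathbf 1_{\Omega_i}]\ \ge\ \ell_i+\frac{\ln\lambda-o(1)}{\theta_i}.
$$

*Proof.* We have $\rho(Y)=o(1)$, $\rho'=O(1)$ and $\delta Y\to0$. Hence $\rho(-Y)=O(Y)$ and $\rho(-Y)\ge-\int_{-Y}^Yd(s)\,ds-o(1)$. By (10), dividing $\rho(-Y)$ by $\langle1\rangle_{-Y}$ changes it by $o(1)$. So Lemma 10 gives
$$
\theta\,\mathbb Eu_i-z^2\ge Y-\int_{-Y}^Yd(s)\,ds-o(1).
$$
Next, $\int_{-Y}^Y\omega(y-s)e^{s-y}ds\le e^{1/\zeta}\mathbf 1_{\Omega_i}$. With Lemma 12 this yields
$$
\theta\,\mathbb E[L\mathbf 1_{\Omega_i}]\ge\frac{e^{-1/\zeta}}\kappa\int_{-Y}^Ye^s\int_{1-d(s)}^1K(t)\,dt\,ds .
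$$
For $t\in[0,1]$ let $Y+v(t)$ be the measure of $\{s\in[-Y,Y]:d(s)>1-t\}$. Then $\int_{-Y}^Yd(s)\,ds=Y+\int_0^1v(t)\,dt$. The integral of $e^s$ over that set is at least $e^{v(t)}-e^{-Y}$. Writing $\lambda'=\lambda e^{-1/\zeta}$ and using $K\le\kappa$, we arrive at
$$
\theta\big(\mathbb Eu_i+\lambda\,\mathbb E[L\mathbf 1_{\Omega_i}]\big)-z^2\ \ge\ \int_0^1\Big(\frac{\lambda'K(t)}\kappa e^{v(t)}-v(t)\Big)dt-o(1).
$$
Since $ae^v-v\ge1+\ln a$ for all $a>0$ and all $v$, the integral is at least $1+\ln(\lambda'\gamma/\kappa)$. ∎

*Proof of Theorem 5.* By Lemma 4(a) and $L\le m$,
$$
\mathbb EL\ge\sum_i\mathbb E[L\mathbf 1_{\Omega_i}]-O(m^{1/2-c}). \tag{15}
$$
Sum Proposition 13 with $\lambda=1$ over all buyers, and use (2). It follows that every truthful auction earns at most $W-\sum_i\ell_i+o(\sqrt m/\zeta)$. Propositions 6 and 7 match this bound, and (3) gives the stated form. ∎

The parameter $\lambda$ lets us separate the two sources of lost revenue.

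**Corollary 14.** *In either case, consider truthful auctions whose revenue is within $o(\sqrt{m/\ln m})$ of the optimum. Then*
$$
\mathbb EL=(1+o(1))\frac{\sigma_1+\dots+\sigma_n}{\sqrt{\ln m}},\qquad \mathbb Eu_i=\sigma_i\sqrt{\ln\frac{\gamma_i^2}{2\pi\sigma_i^2}}+o\Big(\sqrt{m/\ln m}\Big).
$$

*Proof.* The normalization at the start of this section changes each $\mathbb Eu_i$ by $o(\sqrt m/\zeta)$, since the revenue cannot exceed the optimum. By Theorem 5, inequality (15) and all $n$ inequalities of Proposition 13 with $\lambda=1$ are tight up to $o(\sqrt m/\zeta)$. Subtracting, we get
$$
(\lambda-1)\,\theta_i\,\mathbb E[L\mathbf 1_{\Omega_i}]\ge\ln\lambda-o(1)
$$
for every fixed $\lambda>0$. Letting $\lambda$ approach one from both sides shows that $\theta_i\,\mathbb E[L\mathbf 1_{\Omega_i}]\to1$. Both claims follow. ∎

**Corollary 15.** *For $n\ge2$,*
$$
\mathrm{OPT}^{\mathrm B}-\mathrm{OPT}^{\mathrm D}=(1+o(1))\sqrt{\ln m}\,\sum_i\big(\sigma_i^{\mathrm D}-\sigma_i^{\mathrm B}\big)\asymp\sqrt{m\ln m}.
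$$

*Proof.* For $k\ne i$, the variable $Z_i^{\mathrm B}$ is a conditional expectation of $\mathbb E[Z_i^{\mathrm D}\mid x_{-k}]$. So (1) gives $\sigma_i^{\mathrm B}\le(1-c)\sigma_i^{\mathrm D}$. Now apply Theorem 5. ∎

## 5. Computing the Revenue for Uniform Values

We return to the distribution studied in [11, 13], now with any number of buyers. Let $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

**Corollary 16.** *Let all values be uniform on $[0,1]$. For every fixed $n\ge1$, up to errors $o(\sqrt{m/\ln m})$,*
$$
\mathrm{OPT}^{\mathrm D}=\frac{nm}{n+1}-n\sqrt{\frac{2m}{(n+1)(n+2)(n+3)}\,\ln\frac{e^2(n+2)(n+3)\,m}{4\pi(n+1)}},
$$
$$
\mathrm{OPT}^{\mathrm B}=\frac{nm}{n+1}-\frac n{n+1}\sqrt{\frac m{2n+1}\,\ln\frac{e^{2-2H_{n-1}}(2n+1)\,m}{2\pi}}.
$$

*Proof.* Here $G(x)=x^{n-1}$, so $W=nm/(n+1)$ and $\gamma^{\mathrm D}=\kappa=m/(n+1)$. Further,
$$
(\sigma^{\mathrm D})^2=m\,\mathbb E\Big[\frac{(1-\beta)^3}3-\frac{(1-\beta)^4}4\Big]=\frac{2m}{(n+1)(n+2)(n+3)},
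$$
$$
(\sigma^{\mathrm B})^2=m\operatorname{Var}\frac{x^n}n=\frac m{(2n+1)(n+1)^2}.
$$
For $n\ge2$ we have $\xi(x,t)=t^{1/(n-1)}x$, and thus $K^{\mathrm B}(t)=\kappa(1-t^{1/(n-1)})$. Since $\int_0^1\ln(1-t^{1/(n-1)})\,dt=-H_{n-1}$, we get $\gamma^{\mathrm B}=\kappa e^{-H_{n-1}}$. Substitute into Theorem 5. ∎

**Example 17.** For one buyer both formulae read
$$
\frac m2-\sqrt{\frac m{12}\ln\frac{3e^2m}{2\pi}} .
$$
The entry fee auction then sells only the grand bundle. So neither the Straight-Jacket Auction nor any menu of lotteries gains more than $o(\sqrt{m/\ln m})$ over pure bundling.

For two buyers, up to the same error,
$$
\mathrm{OPT}^{\mathrm D}=\frac{2m}3-\sqrt{\frac{2m}{15}\ln\frac{5e^2m}{3\pi}},\qquad \mathrm{OPT}^{\mathrm B}=\frac{2m}3-\sqrt{\frac{4m}{45}\ln\frac{5m}{2\pi}} .
$$
For every $n\ge2$ the handicaps take a simple form. A buyer of rank $\nu<\bar p$ has all her values multiplied by $(1-1/(\kappa\theta\nu))^+$.

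## 6. Conclusion

With many items, and to the precision of Theorem 5, each buyer is screened along a single coordinate, namely her surplus in separate second-price auctions. Under dominant strategies she is excluded below a threshold. Under Bayesian constraints she is handicapped gradually.

Theorem 5 limits the gain from lotteries under dominant strategies to $o(\sqrt{m/\ln m})$. It does not decide whether that gain is positive, which is the conjecture of [11] for several buyers.

**Question 18.** What is the next term of $\mathrm{OPT}^{\mathrm D}$ for uniform values, and can a deterministic auction attain it?

Our proof keeps $n$ fixed, so that each buyer wins many items. If $m$ and $n$ grow in proportion, a typical buyer wins only a bounded number of items, and her surplus is no longer approximately normal.

**Question 19.** Which auctions asymptotically minimize the shortfall from $W$ when $m/n$ converges to a positive constant?
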